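\documentclass{amsart}
\usepackage{amssymb}
\usepackage[mathscr]{eucal}

\newtheorem{thm}{Theorem}[subsection]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\numberwithin{equation}{section}

\newcommand{\X}{{\mathscr X}}
\newcommand{\Y}{{\mathscr Y}}
\newcommand{\C}{{\mathcal C}}
\newcommand{\F}{{\mathcal F}}
\newcommand{\G}{{\mathcal G}}
\newcommand{\I}{{\mathcal I}}
\newcommand{\J}{{\mathcal J}}
\newcommand{\K}{{\mathcal K}}
\newcommand{\M}{{\mathcal M}}
\newcommand{\cO}{{\mathcal O}}
\newcommand{\cP}{{\mathcal P}}
\newcommand{\De}{\Delta}
\newcommand{\fm}{{\mathfrak m}}
\newcommand{\fp}{{\mathfrak p}}
\newcommand{\fq}{{\mathfrak q}}
\newcommand{\bbA}{{\mathbb A}}
\newcommand{\bbP}{{\mathbb P}}
\newcommand{\Fc}{{\mathbb F}_c}
\newcommand{\Fcs}{{\mathbb F}^{\,*}_c}
\newcommand{\D}{{\mathbf D}}
\newcommand{\Dp}{\D^+_{\mathrm{qct}}}
\newcommand{\Aqct}{{\mathcal A}_{\mathrm{qct}}}
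\newcommand{\R}{{\mathbf R}}
\newcommand{\Rr}{{\mathrm R}}
\newcommand{\Hr}{{\mathrm H}}
\newcommand{\dd}{{\mathrm d}}
\DeclareMathOperator{\Coz}{Coz}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\Tr}{Tr}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Spf}{Spf}

\title{A short proof of duality for Cousin complexes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Sastry's duality theorem for Cousin complexes on
noetherian formal schemes, in its original generality. The theorem says
that for a pseudo-proper map $f$ the sum of local residues
$f_*f^\sharp\F\to\F$ is a universal map of complexes, and that the
resulting comparison map $f^\sharp\F\to f^!\F$ identifies $f^\sharp\F$
with the Cousin complex of $f^!\F$. We deduce the assertion on residues
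from partial fractions and Chow's lemma, without computing any sign. The
comparison is a dimension count: an obstruction would be a vector space
over a residue field $k(x)$ of finite dimension over $k(f(x))$, so $x$
would be closed in its fiber, where local duality applies.
\end{abstract}

\maketitle
\setcounter{tocdepth}{2}
\tableofcontents

\section{\bf Introduction}

A Cousin complex $\F$ on a formal scheme $\Y$ has two inverse images under
a suitable map $f\colon\X\to\Y$. One is the Cousin complex $f^\sharp\F$ of
Lipman, Nayak and Sastry \cite{lns}, assembled point by point from Huang's
functors on complete local rings \cite{huang}. The other is the object
$f^!\F$ of Grothendieck duality \cite{dfs,nayak}. Sastry \cite{sastry}
determined how the two are related. Our purpose is to give a simpler proof
of his theorem.

Here is the statement, in the notation of Subsection~\ref{ss:conv}. Let
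$f\colon(\X,\De')\to(\Y,\De)$ be a map in $\Fcs$ and let
$\F\in\Coz_\De(\Y)$.

\smallskip
1) If $f$ is pseudo-proper, the sum of local residues
$\Tr_f(\F)\colon f_*f^\sharp\F\to\F$ commutes with the differentials
(Theorem~\ref{thm:trace}).

2) The traces determine a functorial map
$\gamma_f(\F)\colon f^\sharp\F\to f^!\F$, compatible with composition
(Theorem~\ref{thm:compare}). The Cousin functor turns it into an
isomorphism $f^\sharp\F\simeq E_{\De'}(f^!\F)$ (Theorem~\ref{thm:main}).

3) The map $\gamma_f(\F)$ is invertible exactly when $f^!\F$ is
Cohen--Macaulay (Corollary~\ref{cor:CM}). This happens for all $f$ exactly
when $\F$ consists of injectives, and for all $\F$ exactly when $f$ is flat
(Theorems~\ref{thm:inj} and~\ref{thm:flat}).

4) If $f$ is pseudo-proper, $(f^\sharp\F,\Tr_f(\F))$ represents the functor
$\C\mapsto\Hom_\Y(f_*\C,\F)$ on $\Coz_{\De'}(\X)$
(Theorem~\ref{thm:univ}).

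\smallskip
No dualizing complex is assumed to exist, $\Y$ may have infinite dimension,
and $\F$ satisfies no coherence condition.

An earlier version, for ordinary finite-dimensional schemes, is in the
preprint \cite{ls} of Lipman and Sastry. For residual complexes, 1) is the
Residue Theorem of \cite[VII, \S2]{RD}; see also \cite{huang2} and
\cite[\S7]{yz}. Nayak and Sastry \cite{ns} later gave another approach to
parts of 2) and 3), for complexes with coherence conditions on schemes with
dualizing complexes. As they point out, it depends on \cite{sastry} to
identify its functors with $f^\sharp$ and $f^!$. The only proof of the full
statement known to us is thus the original one.

In that proof, 1) is established for $\bbP^d$ by means of a spectral
sequence, Lipman's residue theorem for projective space and a sign
computation. The general case is then referred to the argument of
\cite{RD}. The isomorphism in 2) is first proved for smooth maps, using
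Verdier's isomorphism on formal schemes, \'etale base change, completions
and endomorphisms of residual complexes. Closed immersions are treated
separately. We replace these steps by two observations.

The first is that the kernel of $d\circ\Tr_f-\Tr_f\circ d$ is a subcomplex,
so it need only be shown to contain generators of $f^\sharp\F$ \emph{as a
complex}. On $\bbP^1$ such generators are found at the generic points of
the fibers and along one section. Consequently we never have to compute the
part of the differential that joins different fibers. Chow's lemma, with a
product of lines in place of projective space, does the rest.

The second concerns a pseudo-proper $f$ and the injective hull $\F$ of one
residue field $k(y)$. If the cone of $\gamma_f(\F)$ is not zero, it has a
nonzero $\Ext$ group which is a vector space over some $k(x)$. The
finiteness theorem for proper maps makes this group finite-dimensional over
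$k(y)$. Hence $x$ is closed in its fiber, and then the group vanishes by
local duality. Smooth maps need no separate treatment, and the only base
change for $f^!$ that we use is restriction to open sets.

Several ingredients are borrowed. The use of $\bbP^1$ as the basic case of
a residue theorem is classical, cf.\ \cite[VII, \S1]{RD}. The passage to
rational points by base change, the truncations \eqref{eq:zigzag}, and the
plan of testing on injective hulls and closed points and then using left
exactness all occur in \cite[\S\S2.3, 5.3, 8]{sastry}. Playing a function
field against a ground field recalls Weil's proof of duality on curves
\cite[Ch.~II]{serre}. Lemma~\ref{lem:hom}, which gives 4), is a form of
truncation for a $t$-structure of the kind studied by Kashiwara
\cite{kashiwara}, and extends the full faithfulness in Suominen's theorem
\cite[Thm.~3.9]{suominen}.

No result of \cite{sastry} is used. What we quote about $(-)^\sharp$ and
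$(-)^!$ is listed as (H1)--(H4), (L1)--(L4) and (D1)--(D3) below. These are
foundational facts on which \cite{sastry} relies as well.

\subsection{Conventions}\label{ss:conv}

\begin{enumerate}
\item The objects of $\Fc$ are the pairs $(\X,\De)$ with $\X$ a noetherian
universally catenary formal scheme and $\De$ a codimension function on it.
A morphism $f\colon(\X,\De')\to(\Y,\De)$ is a map essentially of
pseudo-finite type such that $\De(f(x))-\De'(x)$ is the transcendence
degree of $k(x)/k(f(x))$ for all $x$. Auxiliary schemes over $\Y$ are given
their codimension functions by this formula. The subcategory $\Fcs$
consists of the composites of open immersions and pseudo-proper maps.

\item For a noetherian local ring $R$ with maximal ideal $\fm_R$ and
residue field $k_R$, we write $R_\sharp$ for the category of
\emph{zero-dimensional} modules, those in which every element is killed by
a power of $\fm_R$. It does not change when $R$ is completed. We write
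$J_R$ for an injective hull of $k_R$.

\item For $M\in(\cO_{\X,x})_\sharp$, the sheaf $i_xM$ has sections $M$ on
open sets containing $x$, and $0$ on the others. The category
$\Coz_\De(\X)$ of \emph{Cousin complexes} consists of the complexes $\F$
with $\F^n=\bigoplus_{\De(x)=n}i_x\F(x)$, each $\F(x)$ zero-dimensional.
They are flasque and bounded below, and morphisms between them respect the
decomposition by points. If $\De(x)=p$, brutal truncation gives morphisms
of Cousin complexes
\begin{equation}\label{eq:zigzag}
\F\longrightarrow\sigma_{\le p}\F\longleftarrow i_x\F(x)[-p],
\end{equation}
both of which are the identity at $x$.

\item The category $\Aqct(\X)$ of quasi-coherent torsion sheaves is locally
noetherian, and its noetherian objects are the coherent ones. Its
injectives are the direct sums of the sheaves $\J(x)=i_xJ_{\cO_{\X,x}}$,
and $\D^+(\Aqct(\X))$ is equivalent to $\Dp(\X)$. See \cite[\S4]{ye} and
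\cite[\S2.3]{lns}. Injective sheaves and resolutions are always taken in
$\Aqct$.

\item $\Gamma_x$ is the stalk at $x$ of the subsheaf of sections supported
in $\overline{\{x\}}$, and $\Hr^i_x=\Hr^i\R\Gamma_x$. For a Cousin complex,
$\R\Gamma_x\F=\F(x)[-\De(x)]$. The \emph{Cousin functor}
$E_\De\colon\Dp(\X)\to\Coz_\De(\X)$ satisfies
$(E_\De\K)(x)=\Hr_x^{\De(x)}\K$, and $E_\De\F\simeq\F$ for Cousin
complexes. We call $\K$ \emph{Cohen--Macaulay} if $\Hr^i_x\K=0$ whenever
$i\ne\De(x)$.

\item $\Hom_\X$ denotes maps of complexes, and $\Hom_{\D(\X)}$ maps in the
derived category. We put $\Ext^*=\bigoplus_i\Ext^i$.
\end{enumerate}

\section{\bf Traces}

We recall the definition of the trace, and prove that it is a map of
complexes, first for the projective line and then in general.

\subsection{Local rings}

Let $\varphi\colon R\to S$ be a local homomorphism of complete noetherian
local rings, with $k_S/k_R$ finitely generated. Huang's pseudofunctor,
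normalized as in \cite[Thm.~4.3.1]{lns}, provides a functor
$\varphi_\sharp\colon R_\sharp\to S_\sharp$ with the following properties.

\begin{itemize}
\item[(H1)] If $\varphi$ is surjective, $\varphi_\sharp M=\Hom_R(S,M)$. If
$\varphi$ is formally smooth,
$\varphi_\sharp M=\Hr^r_{\fm_S}(M\otimes_R\omega_{S/R})$, where
$r=\dim S/\fm_RS$ and $\omega_{S/R}$ is the module of continuous
differential forms of top degree; this is exact in $M$. Any $\varphi$ is a
formally smooth map followed by a surjection. Hence $\varphi_\sharp$ is
$R$-linear, is left exact and commutes with direct limits. Moreover
$\varphi_\sharp J_R\simeq J_S$.

\item[(H2)] (Local duality \cite[Ch.~7]{huang}.) If $k_S/k_R$ is finite,
there is a functorial $R$-linear map
$\Tr_{S/R}\colon\varphi_\sharp M\to M$, composition with which is a
bijection
\[
\Hom_S(N,\varphi_\sharp M)\longrightarrow\Hom_R(N,M)
\qquad(N\in S_\sharp).
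\]
These traces are transitive. For surjective $\varphi$ the trace is
evaluation at~$1$.
\end{itemize}

\subsection{The graded trace}

Let $f\colon(\X,\De')\to(\Y,\De)$ be in $\Fc$ and $\F\in\Coz_\De(\Y)$. For
$x\in\X$ let
$\varphi^x\colon\widehat\cO_{\Y,f(x)}\to\widehat\cO_{\X,x}$ be the induced
map. We need the following facts about the pseudofunctor $(-)^\sharp$
\cite[Main Theorem, \S\S5.1, 8.1, 8.2, Prop.~9.1.4]{lns}.

\begin{itemize}
\item[(L1)] $(f^\sharp\F)(x)=\varphi^x_\sharp\F(f(x))$, functorially in $\F$
and compatibly with composition of maps. For an open immersion, $f^\sharp$
is restriction.

\item[(L2)] For a closed immersion, (H1) identifies $f_*f^\sharp\F$ with the
complex ${\mathcal H}om^\bullet(f_*\cO_\X,\F)$.

\item[(L3)] For a formally smooth map of ordinary schemes, of relative
dimension $n$, we have
$f^\sharp\F\simeq E_{\De'}(f^*\F\otimes\omega_f[n])$. If $\F=i_yM[-p]$, the
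component of this isomorphism at $x\in f^{-1}(y)$ is the identification in
(H1), up to a sign depending only on $n$, $p$ and $\De'(x)$ (see also
\cite[Rem.~10.1.10]{lns}).

\item[(L4)] $f^\sharp$ preserves residual complexes. We use only this case:
if $g\colon V\to\Spec k$ is of finite type and $k$ is a field, then
$g^\sharp(k[-p])$ has coherent cohomology.
\end{itemize}

The \emph{trace} $\Tr_f=\Tr_f(\F)\colon f_*f^\sharp\F\to\F$ is the map of
graded sheaves given on $(f^\sharp\F)(x)$ by the trace of $\varphi^x$ if
$k(x)/k(f(x))$ is finite, and by zero otherwise. It is functorial in $\F$
and commutes with restriction to open subsets of $\Y$. If $g$ is a map to
$\X$ and we identify $(fg)^\sharp$ with $g^\sharp f^\sharp$, then (H2) gives
\begin{equation}\label{eq:trans}
\Tr_{fg}(\F)=\Tr_f(\F)\circ f_*\Tr_g(f^\sharp\F).
\end{equation}

Put $\delta_f=d\circ\Tr_f-\Tr_f\circ d$, and call $f$ \emph{good} if
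$\delta_f=0$ for every $\F$. Since our sheaves are flasque, we lose nothing
by viewing $\delta_f$ on global sections, as a map
$\bigoplus_x(f^\sharp\F)(x)\to\bigoplus_y\F(y)$.

\begin{lem}\label{lem:good}
\textup{(a)} The kernel of $\delta_f$ is stable under $d$.

\textup{(b)} Closed immersions are good, and so are composites of good maps.

\textup{(c)} If $g$ and $fg$ are good, then $\delta_f$ vanishes on the image
of $\Tr_g(f^\sharp\F)$.
\end{lem}

\begin{proof}
We have $\delta_f\circ d=-d\circ\delta_f$, whence (a). For a closed
immersion the trace is evaluation at $1$ on the complex in (L2), so it
commutes with $d$. The rest follows from the identity
$\delta_{fg}=\delta_f\circ\Tr_g+\Tr_f\circ\delta_g$, a consequence of
\eqref{eq:trans}.
\end{proof}

\subsection{The relative projective line}

Let $R$ be a complete noetherian local ring and $M\in R_\sharp$. Let $t$ be
the coordinate on $\bbP^1_R$ and $u=1/t$. The sheaf
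$\M=M\otimes_R\Omega^1_{\bbP^1_R/R}$ is supported on the closed fiber,
whose generic point we call $\eta$. Because $M$ is zero-dimensional, the
localization of $M[t]$ at a polynomial $h$ depends only on the reduction
$\bar h\in k_R[t]$. In particular $\M_\eta$ consists of the forms
$b\,\dd t/h$ with $b\in M[t]$ and $h\in R[t]$ monic.

For a closed point $x$ of the fiber, $\Hr^1_x(\M)$ is the module
$\M_\eta/\M_x$ of polar parts at $x$. Let
\[
\partial\colon\M_\eta\longrightarrow\bigoplus_x\M_\eta/\M_x
\]
be the natural map. By (H1) the local trace at $x$ is a map
$\res_x\colon\M_\eta/\M_x\to M$. We use two of Huang's rules for it
\cite[(7.1), (7.6), (7.7)]{huang}.

\begin{itemize}
\item[(H3)] If the completed local ring at $x$ is $R[[v]]$, then
$\res_x(m\,v^n\dd v)$ is $m$ for $n=-1$ and is $0$ for all other integers
$n$.

\item[(H4)] Let $R\to R'$ be a finite free local homomorphism with
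$\fm_RR'=\fm_{R'}$. Let $\nu'$ be the form on $\bbP^1_{R'}$, with
coefficients in $M\otimes_RR'$, induced by $\nu\in\M_\eta$. Then
$\res_x(\nu)\otimes1=\sum_{x'\mapsto x}\res_{x'}(\nu')$.
\end{itemize}

\begin{lem}\label{lem:fractions}
\textup{(a)} $\sum_x\res_x\nu=0$ for every $\nu\in\M_\eta$.

\textup{(b)} The module $\bigoplus_x\M_\eta/\M_x$ is spanned by the image of
$\partial$ and the simple poles $m\,\dd u/u$ at $\infty$.
\end{lem}

\begin{proof}
(a) Let $\nu=b\,\dd t/h$. By successively adjoining roots of monic lifts of
irreducible polynomials, we find $R'$ as in (H4) over whose residue field
$\bar h$ splits. Since $M\to M\otimes_RR'$ is injective, we may assume
$R'=R$. We may then take $h=\prod(t-a_i)^{n_i}$ with the $a_i$ distinct
modulo $\fm_R$. By partial fractions, $\nu$ is a sum of forms
$m(t-a)^n\dd t$ with $a\in R$ and $n\in\mathbb Z$. Such a form has poles at
most at $\bar a$ and $\infty$. In the coordinate $v=1/(t-a)$ at $\infty$ it
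equals $-m\,v^{-n-2}\dd v$. By (H3) its two residues cancel.

(b) A polar part at $x\ne\infty$ is represented by a form $b\,\dd t/h$ with
$\bar h$ a power of the irreducible polynomial of $x$. This form has no
other pole except possibly $\infty$. At $\infty$, the polar part
$m\,\dd u/u^n$ with $n\ge2$ is $\partial(-m\,t^{n-2}\dd t)$.
\end{proof}

\begin{prop}\label{prop:line}
If $(Y,\De)\in\Fc$ is an ordinary scheme, the projection
$\pi\colon\bbP^1_Y\to Y$ is good.
\end{prop}

\begin{proof}
Let $\G=\pi^\sharp\F$. Fix $y\in Y$, put $p=\De(y)$, and use the notation
above with $R=\widehat\cO_{Y,y}$ and $M=\F(y)$. Then $\G(\eta)=\M_\eta$ lies
in degree $p-1$. For the closed points $x$ of the fiber over $y$, the
modules $\G(x)=\M_\eta/\M_x$ lie in degree $p$. If $z$ is an immediate
specialization of $\eta$ outside this fiber, then
$\De(\pi(z))>p=\De'(z)$, so $z$ is the generic point of another fiber. Thus
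for $\nu\in\G(\eta)$ we have
\begin{equation}\label{eq:dnu}
d\nu=\pm\partial\nu+\nu_1,
\end{equation}
where $\nu_1$ is a sum of elements at generic points of fibers. To see that
the first term is as stated, apply $\pi^\sharp$ to \eqref{eq:zigzag} to
reduce to $\F=i_yM[-p]$. In that case (L3) says that $\G$ is, up to shift
and sign, the two-term complex~$\partial$.

The trace kills $\nu$ and $\nu_1$ by definition, and kills $\partial\nu$ by
Lemma~\ref{lem:fractions}(a). So $\delta_\pi\nu=0$. As $y$ was arbitrary,
$\delta_\pi$ vanishes at the generic points of all fibers. It therefore
kills $\nu_1$. It also kills $d\nu$, by Lemma~\ref{lem:good}(a), and hence
it kills $\partial\nu$, by \eqref{eq:dnu}.

Let $s$ be the section at infinity. Both $s$ and $\pi s=1_Y$ are closed
immersions. By Lemma~\ref{lem:good}(b),(c), $\delta_\pi$ kills the image of
$\Tr_s$, which contains the simple poles $m\,\dd u/u$. Now
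Lemma~\ref{lem:fractions}(b) shows that $\delta_\pi$ kills every $\G(x)$.
\end{proof}

\subsection{The Trace Theorem}

The usual proof of Chow's lemma \cite[5.6.1]{ega2} works with products of
lines. We repeat it in that form.

\begin{lem}\label{lem:chow}
Let $Z$ be an irreducible scheme, proper over a noetherian affine scheme
$W$. There are a power $P=(\bbP^1_W)^n$ and a closed subscheme
$Z'\subset Z\times_WP$ such that $Z'\to P$ is a closed immersion and
$Z'\to Z$ is an isomorphism over a nonempty open set.
\end{lem}

\begin{proof}
Cover $Z$ by finitely many nonempty affine open sets $U_i$, and choose
closed immersions $e_i\colon U_i\to\bbA^{n_i}_W$. View $\bbA^{n_i}_W$ as an
open subset of $P_i=(\bbP^1_W)^{n_i}$. Put $U=\bigcap U_i$ and
$P=\prod P_i$, all products being over $W$. Let $Z'$ be the schematic
closure in $Z\times P$ of the graph of $(e_i)\colon U\to P$. Then $Z'\to Z$
is an isomorphism over $U$.

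The graph $G_i$ of $e_i$ is closed in $U_i\times P_i$. So the part of $Z'$
over $U_i$ maps into the open set
$V_i=\bbA^{n_i}_W\times\prod_{j\ne i}P_j$, and the $V_i$ cover the image of
$Z'$. Since $e_i$ is a closed immersion and $Z$ is separated, $G_i$ is also
closed in $Z\times\bbA^{n_i}_W$. So the part of $Z'$ over $V_i$ is a closed
subscheme of $G_i\times\prod_{j\ne i}P_j$, which maps to $V_i$ by a closed
immersion. Thus $Z'\to P$ is an immersion, and it is closed because it is
proper.
\end{proof}

\begin{thm}[Trace Theorem]\label{thm:trace}
If $f\colon(\X,\De')\to(\Y,\De)$ is a pseudo-proper map in $\Fc$ and
$\F\in\Coz_\De(\Y)$, then $\Tr_f(\F)$ is a map of complexes.
\end{thm}

\begin{proof}
We may assume $\Y$ affine. Let $\nu\in(f^\sharp\F)(x)$, and choose $r\ge1$
with $\fm_x^r\nu=0$. Let $i\colon Z\to\X$ and $j\colon W\to\Y$ be the closed
immersions defined by the $r$-th powers of the ideals of the reduced
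closures of $x$ and $f(x)$. Then $fi=jh$ for a proper map $h\colon Z\to W$
of ordinary schemes. Take $g\colon Z'\to Z$ as in Lemma~\ref{lem:chow}.

Both $ig$ and $fig=jhg$ are composites of closed immersions and projections
of projective lines. They are therefore good. Since $g$ is an isomorphism
near $x$, the image of $\Tr_{ig}(f^\sharp\F)$ contains every element of
$(f^\sharp\F)(x)$ killed by $\fm_x^r$. Lemma~\ref{lem:good}(c) gives
$\delta_f\nu=0$.
\end{proof}

\section{\bf The twisted inverse image}

This section collects what we need about $f^!$, after a lemma on injective
resolutions.

\subsection{Minimal resolutions}

Every $\K\in\Dp(\X)$ has a bounded below injective resolution $\I$ which is
\emph{minimal}, meaning that $\ker d^n$ is essential in $\I^n$ for all $n$.

\begin{lem}\label{lem:min}
Let $\I$ be a minimal injective resolution of $\K$.

\textup{(a)} If $\Hr^i_x\K=0$ for all $i<n$, then $\J(x)$ is not a summand of
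$\I^i$ for any $i<n$. In particular, $\K=0$ if $\R\Gamma_x\K=0$ for all $x$.

\textup{(b)} If $\K\ne0$, there is a point $x$, with reduced closure $Z$, such
that the $\Gamma(\X,\cO_\X)$-module $\Ext^*(\cO_Z,\K)$ is a nonzero vector
space over $k(x)$.
\end{lem}

\begin{proof}
For any $x$, the module $\Gamma_x\I^n$ is the stalk at $x$ of the sum of the
summands $\J(x)$ in a decomposition of $\I^n$. A nonzero element $s$ of its
socle generates a subsheaf $\cO_Z\subset\I^n$, where $Z$ is the reduced
closure of $x$. This subsheaf meets $\ker d^n$ in a nonzero ideal, whose
stalk at $x$ must be all of $k(x)$. So $ds=0$. Thus the differential of
$\Gamma_x\I$ kills socles. The first nonzero term of $\Gamma_x\I$ therefore
carries nonzero cohomology, which proves (a).

For (b), among the points $x$ such that $\J(x)$ is a summand of some
$\I^n$, choose one whose closure $Z$ is minimal. Since
$\Hom(\cO_Z,\J(z))=0$ for $z\notin Z$, the complex $\Hom^\bullet(\cO_Z,\I)$
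is the socle of $\Gamma_x\I$. This is a nonzero complex of $k(x)$-vector
spaces with zero differential.
\end{proof}

\subsection{The pseudofunctor}

The following results are \cite[Thms.~6.1, 7.4]{dfs} and
\cite[Thm.~7.1.3, \S7.2]{nayak}, restricted to the schemes and maps
underlying $\Fcs$.

\begin{itemize}
\item[(D1)] For pseudo-proper $f$, the functor
$\R f_*\colon\Dp(\X)\to\Dp(\Y)$ has a triangulated right adjoint $f^!$, with
counit $\tau_f$. If $g$ is the base change of $f$ by an open immersion $u$,
and $v$ is the induced open immersion into $\X$, then the map
$\beta\colon v^*f^!\to g^!u^*$ adjoint to $u^*\tau_f$ is an isomorphism.

\item[(D2)] There is a $\Dp$-valued pseudofunctor $(-)^!$ on composites of
open immersions and pseudo-proper maps. On the former it is restriction. On
the latter it is the pseudofunctor right adjoint to $\R(-)_*$. The
isomorphism it attaches to the relation $fv=ug$ in (D1) is $\beta$.

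\item[(D3)] Let $(-)^\natural$ be a pseudofunctor on the same category, with
functors $Q\colon\X^\natural\to\Dp(\X)$. Suppose natural maps
$\gamma_f\colon Qf^\natural\to f^!Q$ are given for pseudo-proper maps and
for open immersions, and are invertible for the latter. Suppose they respect
composition within each of the two classes, and respect open base change of
pseudo-proper maps. Then they extend uniquely to a family, indexed by all
composites, which respects composition and open base change.
\end{itemize}

\begin{lem}\label{lem:sums}
Let $f$ be in $\Fcs$. There is an integer $e$ such that
$f^!\D^{\ge n}_{\mathrm{qct}}\subset\D^{\ge n-e}_{\mathrm{qct}}$ for all $n$.
Moreover, $f^!$ commutes with direct sums of uniformly bounded below
families.
\end{lem}

\begin{proof}
We may assume $f$ pseudo-proper. Let $e$ bound the dimensions of its fibers.
For a coherent torsion sheaf $\G$ on $\X$, the sheaves $\Rr^jf_*\G$ are
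coherent torsion sheaves and vanish for $j>e$. Also
\[
\Ext^i(\G,f^!\K)=\Ext^i(\R f_*\G,\K).
\]
If $\K\in\D^{\ge n}$, the right side vanishes for $i<n-e$. Taking for $\G$ a
nonzero coherent subsheaf of the lowest cohomology sheaf of $f^!\K$ gives
the first assertion.

As $\Aqct$ is locally noetherian, $\Ext^i(\G,-)$ and $\Ext^i(\R f_*\G,-)$
commute with uniformly bounded below sums. So $\Ext^*(\G,-)$ kills the cone
of $\bigoplus f^!\K_\alpha\to f^!\bigoplus\K_\alpha$ for every $\G$. That
cone is zero by Lemma~\ref{lem:min}(b).
\end{proof}

\section{\bf The comparison map}

We define $\gamma_f$ as in \cite[\S4.1]{sastry}, and then show directly that
it is invertible on the injective hull of a residue field.

\subsection{Definition}

For an open immersion $f$, let $\gamma_f$ be the identity. For pseudo-proper
$f$, we have $\R f_*f^\sharp\F=f_*f^\sharp\F$ by flasqueness. By
Theorem~\ref{thm:trace} there is a unique map
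$\gamma_f(\F)\colon f^\sharp\F\to f^!\F$ with
\begin{equation}\label{eq:gamma}
\tau_f(\F)\circ\R f_*\gamma_f(\F)=\Tr_f(\F).
\end{equation}

\begin{thm}\label{thm:compare}
These maps extend uniquely to natural transformations
$\gamma_f\colon f^\sharp\to f^!$, for $f$ in $\Fcs$, which commute with
restriction to open subsets of the target and satisfy
\begin{equation}\label{eq:comp}
\gamma_{fg}(\F)=g^!\gamma_f(\F)\circ\gamma_g(f^\sharp\F)
\end{equation}
under the identifications $(fg)^\sharp=g^\sharp f^\sharp$ and
$(fg)^!=g^!f^!$.
\end{thm}

\begin{proof}
We apply (D3) with $\X^\natural$ the disjoint union of the categories
$\Coz_\De(\X)$. For two open immersions \eqref{eq:comp} is trivial. For two
pseudo-proper maps, its two sides are adjoint to the two sides of
\eqref{eq:trans}. In the situation of (D1), $\beta\circ v^*\gamma_f(\F)$ is
adjoint to $u^*\Tr_f(\F)=\Tr_g(u^*\F)$, so it equals $\gamma_g(u^*\F)$.
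\end{proof}

This is our only use of (D3). Its role is to make $\gamma_f$ independent of
the way $f$ is factored.

\subsection{Injective hulls}

The next proposition is the heart of the comparison.

\begin{prop}\label{prop:key}
Let $f\colon(\X,\De')\to(\Y,\De)$ be pseudo-proper. Let $y\in\Y$, $p=\De(y)$
and $\F=\J(y)[-p]$. Then $\gamma_f(\F)$ is an isomorphism.
\end{prop}

\begin{proof}
We may assume $\Y=\Spf A$. Let $\fp\subset A$ be the prime of $y$, and put
$k=k(y)$ and $R=\widehat\cO_{\Y,y}=\widehat{A_\fp}$. By (L1) and (H1),
$\G=f^\sharp\F$ is a bounded complex of injectives, with one summand $\J(z)$
for each $z\in f^{-1}(y)$ and no others.

Suppose that the cone $\K$ of $\gamma_f(\F)$ is not zero. Choose $x$ and $Z$
for $\K$ as in Lemma~\ref{lem:min}(b). We get an exact sequence of
$A$-modules
\[
N_1\xrightarrow{\ \theta\ }N_2\longrightarrow N_3\longrightarrow
N_1\xrightarrow{\ \theta\ }N_2,
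\]
in which $N_3=\Ext^*(\cO_Z,\K)$ is a nonzero $k(x)$-vector space, and
\begin{align*}
N_1&=\Ext^*(\cO_Z,\G)=\Hr^*\Hom^\bullet(\cO_Z,\G),\\
N_2&=\Ext^*(\cO_Z,f^!\F)=\Ext^*(\R f_*\cO_Z,\F)
=\bigoplus_n\Hom_{\cO_{\Y,y}}\bigl((\Rr^nf_*\cO_Z)_y,\,J_R\bigr).
\end{align*}

\emph{Step 1: $f(x)=y$.} Both $N_1$ and $N_2$ are zero-dimensional
$A_\fp$-modules, the first by the description of $\G$ and the second because
$\Rr^nf_*\cO_Z$ is coherent. Hence so is $N_3$: elements of $\fp$ act on it
locally nilpotently, and the other elements of $A$ act bijectively. On the
other hand, let $\fq\subset A$ be the prime of $f(x)$. On a $k(x)$-vector
space, $\fq$ acts as zero and the other elements of $A$ act bijectively.
Since $N_3\ne0$, we get $\fq=\fp$.

\emph{Step 2: $k(x)$ is finite over $k$.} Let $g\colon V\to\Spec k$ be the
fiber of $Z$ over $y$. By Step~1 it is the generic fiber of $Z$ over the
reduced closure of $y$. So $V$ is an integral proper $k$-scheme with
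function field $k(x)$, and $(\Rr^nf_*\cO_Z)_y=\Hr^n(V,\cO_V)$. Thus $N_2$ is
finite-dimensional over $k$.

Let $i\colon Z\to\X$, $j\colon V\to Z$ and $w\colon\Spec k\to\Y$ be the
natural maps, so that $fij=wg$. The map $j$ is a localization, so $j^\sharp$
is restriction, by (L3). All nonzero components of $i^\sharp\G$ are at
points of $V$. Also $w^\sharp\F=\Hom_R(k,J_R)[-p]\simeq k[-p]$. Using (L2),
we obtain
\[
\Hom^\bullet(\cO_Z,\G)=\Gamma(Z,i^\sharp\G)
\simeq\Gamma(V,j^\sharp i^\sharp f^\sharp\F)
\simeq\Gamma(V,g^\sharp(k[-p])).
\]
The complex $g^\sharp(k[-p])$ is bounded and flasque, and has coherent
cohomology by (L4). As $V$ is proper, $N_1$ is finite-dimensional over $k$.
Hence $N_3$ has finite length over $A_\fp$. It contains a copy of $k(x)$,
which proves the claim.

\emph{Step 3: $\theta$ is bijective.} By Step~2, $V=\Spec k(x)$. With
$S=\widehat\cO_{\X,x}$, the formulas above become
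\[
N_1=\Hom_S(k(x),\varphi^x_\sharp J_R),\qquad N_2=\Hom_R(k(x),J_R),
\]
both in degree $p$. View $a\in N_1$ as a map $\cO_Z[-p]\to\G$. By
\eqref{eq:gamma}, $\theta(a)$ is $\Tr_f\circ\R f_*a$. Taking $\Hr^p$ and
stalks at $y$, we find $\theta(a)=\Tr_{S/R}\circ a$. So $\theta$ is bijective
by (H2).

It follows that $N_3=0$, a contradiction.
\end{proof}

\section{\bf The Cousin complex of $f^!\F$}

From Proposition~\ref{prop:key} we now compute all the local cohomology of
$f^!\F$. Assertions 2) and 3) of the Introduction are read off from the
result.

\subsection{The isomorphism theorem}

Let $\Rr^i\varphi_\sharp$ denote the right derived functors of
$\varphi_\sharp\colon R_\sharp\to S_\sharp$. They vanish for $i<0$, and
$\Rr^0\varphi_\sharp=\varphi_\sharp$.

\begin{thm}\label{thm:main}
Let $f\colon(\X,\De')\to(\Y,\De)$ be in $\Fcs$ and $\F\in\Coz_\De(\Y)$.

\textup{(a)} For $x\in\X$ and $i\in\mathbb Z$ there is an isomorphism,
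functorial in $\F$,
\[
\Hr_x^{\De'(x)+i}(f^!\F)\simeq(\Rr^i\varphi^x_\sharp)\bigl(\F(f(x))\bigr).
\]

\textup{(b)} The map
$E_{\De'}(\gamma_f(\F))\colon f^\sharp\F\to E_{\De'}(f^!\F)$ is an
isomorphism.
\end{thm}

\begin{proof}
We first prove the theorem under the hypothesis
\begin{equation}\tag{$*$}
\gamma_f(\J(w)[-\De(w)])\text{ is an isomorphism for every }w\in\Y.
\end{equation}
Fix $x$. Put $y=f(x)$, $p=\De(y)$, $q=\De'(x)$, and write
$\varphi\colon R\to S$ for $\varphi^x$. Consider the cohomological functor
\[
T^n(\K)=\Hr_x^{n+q-p}(f^!\K)\qquad(\K\in\Dp(\Y)).
\]
By Lemma~\ref{lem:sums}, $f^!$ and $T^n$ commute with direct sums of sheaves.
By (H1), $f^\sharp$ commutes with direct sums. So $(*)$ and (L1) have the
following consequences.
\begin{enumerate}
\item[(i)] For an injective sheaf $\J$ we have $T^n\J=0$ when $n\ne0$. If
$\J(y)$ is not a summand of $\J$, then also $T^0\J=0$.
\item[(ii)] For injective $N\in R_\sharp$, the map $\gamma_f(i_yN[-p])$ is an
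isomorphism. It gives $\varphi_\sharp N\simeq T^0(i_yN)$, naturally in $N$.
\end{enumerate}
For injective $\J$, let $\J'\subset\J$ be the subsheaf of sections supported
in $\overline{\{y\}}$. The natural maps $\J\leftarrow\J'\to i_y\Gamma_y\J$
are a split injection and a split surjection, and $\J(y)$ is not a summand
of either complement. By (i) and (ii), $T^0\J\simeq\varphi_\sharp\Gamma_y\J$,
naturally in $\J$.

Let $\F\to\I$ be a bounded below injective resolution. The brutal
truncations of $\I$ give a spectral sequence
$E_1^{a,b}=T^b(\I^a)\Rightarrow T^{a+b}(\F)$. It converges because, by
Lemma~\ref{lem:sums}, $T^n(\sigma_{\ge a}\I)=0$ for fixed $n$ and large $a$.
It is concentrated in the row $b=0$ by (i). Hence, functorially in $\F$,
\[
\Hr_x^{q+i}(f^!\F)=T^{p+i}(\F)\simeq\Hr^{p+i}(\varphi_\sharp\Gamma_y\I).
\]
Since $\Gamma_y\I$ is an injective resolution in $R_\sharp$ of
$\R\Gamma_y\F=\F(y)[-p]$, this is (a).

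By (a) with $i=0$, we may view $\Hr^q_x(\gamma_f)$ as an endomorphism of the
functor $\F\mapsto\varphi_\sharp\F(y)$. For (b) we must show that it is
invertible. By \eqref{eq:zigzag} we may take $\F=i_yM[-p]$. Choose an exact
sequence $0\to M\to N^0\to N^1$ with $N^0$ and $N^1$ injective in $R_\sharp$.
The endomorphism is invertible for $N^0$ and $N^1$ by (ii). It is therefore
invertible for $M$, because $\varphi_\sharp$ is left exact.

It remains to verify $(*)$. It is trivial for open immersions, and for
pseudo-proper maps it is Proposition~\ref{prop:key}. So (a) and (b) hold for
maps of these two kinds. For such a map and a Cousin complex $\F$ of
injectives, they show that $\gamma_f(\F)$ induces isomorphisms on all
$\Hr^i_x$. By Lemma~\ref{lem:min}(a), $\gamma_f(\F)$ is then an isomorphism.
Since $(-)^\sharp$ preserves complexes of injectives by (H1), formula
\eqref{eq:comp} extends this conclusion to every map in $\Fcs$. In
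particular $(*)$ always holds.
\end{proof}

\begin{cor}\label{cor:CM}
The following are equivalent:
\begin{enumerate}
\item[(i)] $\gamma_f(\F)$ is an isomorphism;
\item[(ii)] $f^!\F$ is Cohen--Macaulay with respect to $\De'$;
\item[(iii)] $(\Rr^i\varphi^x_\sharp)(\F(f(x)))=0$ for all $x\in\X$ and $i>0$.
\end{enumerate}
\end{cor}

\begin{proof}
Cousin complexes are Cohen--Macaulay, so (i) implies (ii). Conditions (ii)
and (iii) are equivalent by Theorem~\ref{thm:main}(a). Under (ii),
Theorem~\ref{thm:main}(b) shows that every $\R\Gamma_x$ kills the cone of
$\gamma_f(\F)$. Now apply Lemma~\ref{lem:min}(a).
\end{proof}

\subsection{Injective complexes and flat maps}

\begin{thm}\label{thm:inj}
For $\F\in\Coz_\De(\Y)$ the following are equivalent:
\begin{enumerate}
\item[(i)] $\F$ is a complex of $\Aqct(\Y)$-injectives;
\item[(ii)] $\gamma_f(\F)$ is invertible for all $f$ in $\Fcs$ with target
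$(\Y,\De)$;
\item[(iii)] $\gamma_f(\F)$ is invertible for all closed immersions $f$ of
integral ordinary schemes into $\Y$.
\end{enumerate}
\end{thm}

\begin{proof}
Corollary~\ref{cor:CM} shows that (i) implies (ii), and (iii) is a special
case of (ii). Assume (iii). Let $y\in\Y$ and $R=\widehat\cO_{\Y,y}$. Apply
the corollary to the reduced closure of $y$, at its generic point. There
$\varphi_\sharp=\Hom_R(k_R,-)$, so $\Ext^1_R(k_R,\F(y))=0$. A
zero-dimensional module with this property is a direct sum of copies of
$J_R$.
\end{proof}

\begin{thm}\label{thm:flat}
For $f$ in $\Fcs$, the transformation $\gamma_f$ is invertible if and only
if $f$ is flat.
\end{thm}

\begin{proof}
Every zero-dimensional module at $y$ is $\F(y)$ for some $\F$. So by
Corollary~\ref{cor:CM}, $\gamma_f$ is invertible exactly when each
$\varphi^x_\sharp$ is exact. Write $\varphi\colon R\to S$ for $\varphi^x$. By
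the local criterion of flatness \cite[Thms.~22.3, 22.4]{matsumura}, it
suffices to show that $\varphi_\sharp$ is exact if and only if
$\Tor_1^R(S,k_R)=0$.

Let $P$ be a resolution of $k_R$ by finite free $R$-modules. Then
$\Hom_R(P,J_R)$ is an injective resolution of $k_R$ in $R_\sharp$. By (H1),
\[
\varphi_\sharp\Hom_R(P,J_R)\simeq\Hom_R(P,J_S)=\Hom_S(S\otimes_RP,J_S).
\]
Thus $(\Rr^1\varphi_\sharp)(k_R)\simeq\Hom_S(\Tor_1^R(S,k_R),J_S)$, which
vanishes exactly when the Tor module does. It certainly vanishes if
$\varphi_\sharp$ is exact. Conversely, if it vanishes, then
$\Rr^1\varphi_\sharp$ kills all modules of finite length, by induction on the
length. Every short exact sequence in $R_\sharp$ is a direct limit of short
exact sequences of such modules, so $\varphi_\sharp$ is exact.
\end{proof}

\section{\bf The universal property}

To pass from duality in the derived category to duality for complexes, we
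need one more consequence of Lemma~\ref{lem:min}.

\subsection{Maps of complexes and derived maps}

\begin{lem}\label{lem:hom}
Let $\G\in\Coz_\De(\X)$, and let $\gamma\colon\G\to\K$ be a map in $\Dp(\X)$
such that $\Hr^i_x(\gamma)$ is bijective for all $x$ and all $i\le\De(x)$.
Let $\cP$ be a bounded below complex in which each $\cP^n$ is a direct sum of
sheaves $i_xN$ with $\De(x)\ge n$. Then $\gamma$ induces a bijection
\[
\Hom_\X(\cP,\G)\longrightarrow\Hom_{\D(\X)}(\cP,\K).
\]
\end{lem}

\begin{proof}
Let $\I$ be a minimal injective resolution of $\K$, and represent $\gamma$ by
a map of complexes $\G\to\I$. By Lemma~\ref{lem:min}(a), $\I^n$ has summands
$\J(x)$ only for $\De(x)\le n$. The sections of $\cP^n$ are supported where
$\De\ge n$. Hence $\Hom(\cP^n,\I^{n-1})=0$. There are thus no nonzero
homotopies, and $\Hom_{\D(\X)}(\cP,\K)=\Hom_\X(\cP,\I)$.

Let $a\colon\cP\to\I$ be a map of complexes. For the same reason of support,
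$a(\cP^n)$ lies in $\bigoplus_{\De(x)=n}i_x\Gamma_x\I^n$. Moreover, on $\cP^n$
the map $da=ad$ is zero on stalks at points with $\De(x)=n$, since
$\cP^{n+1}$ has zero stalk there. So $a(\cP^n)$ lies in
\[
{\mathcal L}^n=\bigoplus_{\De(x)=n}i_x\ker(\Gamma_x\I^n\to\Gamma_x\I^{n+1})
=\bigoplus_{\De(x)=n}i_x\Hr^n_x\K.
\]
The last equality holds because $\Gamma_x\I^{n-1}=0$. This argument applies
in particular to $\gamma$, which by hypothesis maps $\G^n$ isomorphically
onto ${\mathcal L}^n$. So $a$ factors uniquely through $\gamma$.
\end{proof}

\subsection{Duality}

\begin{thm}\label{thm:univ}
Let $f\colon(\X,\De')\to(\Y,\De)$ be a pseudo-proper map in $\Fc$. For
$\C\in\Coz_{\De'}(\X)$ and $\F\in\Coz_\De(\Y)$, the rule
$a\mapsto\Tr_f(\F)\circ f_*a$ is a bijection
\[
\Hom_\X(\C,f^\sharp\F)\longrightarrow\Hom_\Y(f_*\C,\F).
\]
\end{thm}

\begin{proof}
Consider the maps
\[
\Hom_\X(\C,f^\sharp\F)\to\Hom_{\D(\X)}(\C,f^!\F)\to
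\Hom_{\D(\Y)}(f_*\C,\F)\leftarrow\Hom_\Y(f_*\C,\F).
\]
The first is induced by $\gamma_f(\F)$, and is bijective by
Theorem~\ref{thm:main} and Lemma~\ref{lem:hom}. The second is the adjunction
(D1), since $\C$ is flasque. For the third, note that
$f_*\C^n=\bigoplus_{\De'(x)=n}i_{f(x)}\C(x)$ and $\De(f(x))\ge\De'(x)$. So it
is bijective by Lemma~\ref{lem:hom}, applied to the identity of $\F$. By
\eqref{eq:gamma}, the resulting bijection between the two ends is the stated
one.
\end{proof}

\end{document}
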